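\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\ {\em Q.E.D.}\medskip}
\def\G{{\cal G}}\def\M{{\cal M}}\def\A{{\cal A}}\def\cO{{\cal O}}\def\cR{{\cal R}}
\def\bR{{\mathbb R}}\def\bC{{\mathbb C}}\def\bH{{\mathbb H}}
\def\bF{{\mathbb F}}\def\bT{{\mathbb T}}
\def\ri{{\mathrm i}}\def\rj{{\mathrm j}}\def\1{{\mathbf 1}}
\def\ad{{\mathrm{ad}}}\def\rk{\mathop{\mathrm{rank}}}\def\diag{{\mathrm{diag}}}
\def\fs{{\mathfrak s}}\def\ft{{\mathfrak t}}\def\fh{{\mathfrak h}}

\begin{document}

\begin{center}
{\Large\bf Classification of the spinless Calogero models associated with
Riemannian symmetric spaces of negative curvature}
\end{center}
\begin{center}
Claude\\
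Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The geodesic motion on a symmetric space $G/G_+$ of negative curvature reduces
to a spin Calogero model for each coadjoint orbit of $G_+$. We determine, for
every simple $G$ and with no assumption on the orbit, when the space of spin
variables is a single point. The answer disproves a conjecture of Feh\'er and
Pusztai. In particular, the $BC_n$ model with three arbitrary coupling constants
arises from $SU(m,n)/S(U(m)\times U(n))$, $m\geq n\geq2$, exactly when
$m\geq 2n$. Further interacting spinless models come from $sl(n,\bH)$,
$so^*(2N)$, $sp(m,n)$, $so(m,2)$ and two real forms of $E_6$, with sporadic
orbits in ranks $2$ to $5$. The models of the exceptional root systems never
arise, not even by freezing the spin.
\end{abstract}

\section{Introduction}

Many-body systems of Calogero type are closely tied to symmetric spaces.
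Olshanetsky and Perelomov \cite{OP} attached to a root system $\cR$ the
Hamiltonian
\begin{equation}
H(q,p)=\frac12\langle p,p\rangle+\sum_{\alpha\in\cR_+}
\frac{g_\alpha^2}{\sinh^2\alpha(q)},
\label{H}
\end{equation}
and solved several of these models by projecting geodesics. Kazhdan, Kostant and
Sternberg \cite{KKS} recognized this as Hamiltonian reduction in type $A$.

Feh\'er and Pusztai \cite[Theorem 1]{FP} carried out the reduction of
$T^*(G/G_+)$ by the maximal compact subgroup $G_+$ at an arbitrary coadjoint
orbit $\cO$. Let $\A$ be a Cartan subspace, $\check\A$ an open Weyl chamber, and
$M$ the centralizer of $\A$ in $G_+$, with Lie algebra $\M$. Over the regular
elements the reduced phase space is $T^*\check\A\times\cO_{red}$, where
\begin{equation}
\cO_{red}=(\cO\cap\M^\perp)/M .
\label{Ored}
\end{equation}
The reduced Hamiltonian is (\ref{H}) with $g_\alpha^2=\frac12|\xi_\alpha|^2$,
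where the $\xi_\alpha$ are the root components of the spin variable
$\xi\in\cO\cap\M^\perp$. The model is {\em spinless} if $\cO_{red}$ is one point.
Theorem 6 of \cite{FP} lists the spinless cases built from minimal orbits of an
$SU(k)$ factor by the mechanism of \cite{KKS}. Besides $A_n$, they give the $C_n$
and $D_n$ models and the $BC_n$ model with a quadratic relation among its three
couplings. It is conjectured in \cite[Section 6]{FP} that there are no other
spinless models, and one real form of $E_6$ is singled out as undecided.

Three independent couplings were later obtained by reducing $T^*G$ from both
sides, with a non-zero character on the right \cite{FP2}; see \cite{Obl,FP3} for
quantum versions and \cite{Res} for the superintegrability of the spin models.
Lax pairs for arbitrary $BC_n$ couplings go back to Inozemtsev and Meshcheryakov
\cite{IM}. Forger and Winterhalder \cite{FW} studied an algebraic ansatz for Lax
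pairs, which among simple Lie algebras works only in type $A$, and solved it for
$SU(p,q)$ with $|p-q|\leq1$. The question of listing all spinless reductions is
raised again in \cite{Feh}. We know of no earlier classification that does not
restrict the form of the orbit.

In this paper we give the complete list for (\ref{Ored}). The conjecture turns
out to be false. For instance, the orbits
$\mathrm{Gr}(n,\bC^{2n})\times\bC P^{n-1}$ of $S(U(2n)\times U(n))$ give the
$BC_n$ model with arbitrary couplings from the symmetric space itself. On the
other hand, the absence of the exceptional root systems becomes a theorem.

The paper is organized as follows. Section 2 collects conventions and criteria
for (\ref{Ored}) to be a point. Our main result is Theorem \ref{main} in Section
3, and its consequence for the $BC_n$ model is Proposition \ref{BC}. The proof
occupies Sections 4 to 7, which run through the real simple Lie algebras.
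Section 7 ends with Proposition \ref{frozen} on frozen spins, and Section 8
contains our conclusions.

\section{Preliminaries on the reduced orbits}

We use the tables of real simple Lie algebras in \cite{Knapp} freely. The group
$G$ is connected, non-compact and simple with finite centre, $\G$ and $\G_+$ are
the Lie algebras of $G$ and $G_+$, and coadjoint orbits are identified with
adjoint ones.

\subsection{General criteria}

The fibres of the momentum map of a compact connected group on a compact
connected symplectic manifold are connected \cite{Kir}. Hence $\cO_{red}$ is a
point as soon as it has an isolated point, and then $\cO\cap\M^\perp$ is one
orbit of the identity component of $M$. From now on $M$ denotes this component.
For any compact connected groups $M\subset K$, we call $\xi\in\M^\perp$
{\em spinless for $(K,M)$} if
\[
Z:=K\xi\cap\M^\perp
\]
equals $M\xi$. For $K=G_+$ we say `spinless for $\G$'. Every $M$ invariant
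function is then constant on $Z$. Since the normalizer of $\A$ in $G_+$ preserves
$Z$, the norms $|\xi_\alpha|$ are Weyl invariant.

\begin{lemma}\label{basic}
Let $\xi$ be spinless for $(K,M)$.

(i) If $M\subset L\subset K$ is a compact connected subgroup, the component of
$\xi$ in $\mathrm{Lie}(L)$ is spinless for $(L,M)$.

(ii) If a subgroup $S\subset M$ fixes $\xi$, then $\xi$ is spinless for the
connected centralizers $(K',M')$ of $S$ in $K$ and $M$.

(iii) $[\nabla f(\xi),\xi]\in[\M,\xi]$ for every smooth $M$ invariant function
$f$.
\end{lemma}

\begin{proof}
The projection onto $\mathrm{Lie}(L)\supset\M$ is $L$ equivariant, which gives
(i). The connected set $K'\xi\cap\mathrm{Lie}(M')^\perp$ lies in the $S$-fixed
part of $M\xi$, whose components are orbits of $M'$. This gives (ii). The
Hamiltonian flow of $f$ preserves $Z=M\xi$, which gives (iii).
\end{proof}

For $\xi\in\M^\perp$ let $M_\xi$ be its connected isotropy group in $M$, with Lie
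algebra $\M_\xi$. The K\"ahler structure identifies $T=T_\xi\cO$ with the sum of
the eigenspaces of $-\ri\,\ad_\xi$ in $\mathrm{Lie}(K)^\bC$ that have positive
eigenvalue. As $M\xi$ is isotropic, there is a complex $M_\xi$-module $V$, the
{\em slice}, such that
\begin{equation}
T\simeq(\M/\M_\xi)^\bC\oplus V .
\label{slice}
\end{equation}

\begin{lemma}\label{local}
The element $\xi$ is spinless if and only if all $M_\xi$ invariant polynomials on
$V$ are constant. In particular:

(i) If $\dim\cO=2\dim M\xi$, then $\xi$ is spinless. The converse holds if
$M_\xi$ acts trivially on $\cO$.

(ii) Let $y\in\M_\xi$, and let $\xi$ be spinless for the centralizers of $y$. If
the non-zero weights of $y$ on $V$ have one sign, then $\xi$ is spinless. The
converse holds if $\M_\xi=\bR y$.
\end{lemma}

\begin{proof}
By \cite{SL}, near the class of $\xi$ the space $Z/M$ is homeomorphic to a
neighbourhood of the vertex in the symplectic reduction of $V$ at zero by the
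isotropy group. By \cite{KN} that reduction is the affine quotient of $V$.
Together with connectedness this gives the criterion and (i). In (ii), an
invariant polynomial depends only on the component fixed by $y$, and the fixed
subspace is the slice for the centralizers. A circle with weights of both signs
has a non-constant invariant monomial.
\end{proof}

For Lagrangian orbits as in (i), compare \cite{BG}. The next lemma adapts the
norm argument of Kempf and Ness \cite{KN}; a similar maximization is used in
\cite{CCYZ}.

\begin{lemma}\label{vectors}
Let $\lambda=\sum_it_i\lambda_i$ with $t_i>0$, where $\lambda_i$ is the highest
weight of an irreducible unitary $\mathrm{Lie}(K)$-module $V_i$. If all
$V_i^{\M}$ are non-zero and $\dim V_1^{\M}\geq2$, then the orbit of $\lambda$
contains no spinless element.
\end{lemma}

\begin{proof}
A point $\xi$ of the orbit determines highest weight lines $\bC v_i\subset V_i$,
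and $\xi$ is the sum of their momenta with coefficients $t_i$. Take non-zero
$f_i\in V_i^{\M}$, and $f\in V_1^{\M}$ independent of $f_1$. Put
\[
\Phi=\prod_i\bigl(|\langle v_i,f_i\rangle|/|v_i|\bigr)^{t_i},\qquad
\tau=\langle v_1,f\rangle/\langle v_1,f_1\rangle .
\]
On the dense open set $\Phi\neq0$ the function $\tau$ is non-constant and
$M^\bC$ invariant. For each of its values $\tau_0$, maximize $\Phi$ on the
compact $M^\bC$-stable set
$\langle v_1,f\rangle=\tau_0\langle v_1,f_1\rangle$. Along $\exp(\ri ty)$,
$y\in\M$, the numerators of $\Phi$ are constant, so the derivative of $\log\Phi$
is a non-zero multiple of $\langle\xi,y\rangle$. The maximum therefore lies in
$\M^\perp$. Thus the invariant $\tau$ takes infinitely many values on $Z$.
\end{proof}

\subsection{Matrix conventions}

Let $F(x,\kappa)$ be the real $n\times n$ matrix with diagonal entries $x$ and
off-diagonal entries $\kappa$. Its eigenvalues are
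\[
f_1=x+(n-1)\kappa,\qquad f_2=\dots=f_n=x-\kappa .
\]
The minimal orbits used in \cite{KKS} are those of $\ri F(0,\kappa)$.

We regard $\bC$ as $\bR+\bR\ri\subset\bH$. An element of $sp(n)$ is conjugate to
$\ri\,\diag(\lambda_1,\dots,\lambda_n)$ with $\lambda_k\geq0$; we call these its
{\em moduli}. Its isotropy group is $\prod_iU(k_i)\times Sp(l)$, where the $k_i$
and $l$ are the multiplicities of the non-zero moduli and of zero. Choose
imaginary unit quaternions with $u_1+u_2+u_3=0$, put
\begin{equation}
\Theta_5=\begin{pmatrix}
0&1&1&1&1\\-1&0&u_1&u_2&u_3\\-1&u_1&0&u_3&u_2\\
-1&u_2&u_3&0&u_1\\-1&u_3&u_2&u_1&0
\end{pmatrix}\in sp(5),
\end{equation}
and let $\Theta_4$ be its upper left $4\times4$ block.

The algebras $so(m,n)$, $su(m,n)$ and $sp(m,n)$, $m\geq n$, correspond to
$\bF=\bR,\bC,\bH$. Up to central factors and components, $G_+$ is
$U(m,\bF)\times U(n,\bF)$ and $M$ is $U(1,\bF)^n\times U(m-n,\bF)$, with
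$U(1,\bF)^n$ embedded diagonally in both factors. An element of $\M^\perp$ is a
pair
\begin{equation}
\xi=(A,d),\qquad A=\begin{pmatrix}a&v\\-v^\dagger&0\end{pmatrix},\qquad
a,d\in u(n,\bF),\qquad a_{kk}+d_{kk}=0 .
\label{Ad}
\end{equation}
Up to $U(m-n,\bF)$, the block $v$ is determined by $P:=vv^\dagger$, which is any
matrix $P\geq0$ of rank at most $m-n$. We therefore describe $\xi$ by $(a,P,d)$.
For real parameters define $\xi(x,\kappa,\kappa',c)$ by
\begin{equation}
a=\ri F(x,\kappa),\qquad P=c\bigl(c\1-F(x,\kappa)\bigr),\qquad
d=-\ri F(x,\kappa').
\label{family}
\end{equation}
We call it {\em admissible} if $\kappa\kappa'=0$, $P\geq0$, $\rk P\leq m-n$ and,
in case $c=0$ and $m>n$, the matrix $F(x,\kappa)$ is semi-definite.

For $e_{6(-14)}$ we have $\G_+=so(10)\oplus\bR$ and $\M=su(4)\oplus\bR$. Here
$\bR^{10}=\bC^4\oplus\bR^2$, the algebra $su(4)$ acts on $\bC^4$, and the centre
of $\M$ is spanned by $e_9\wedge e_{10}$ plus a non-zero central element of
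$\G_+$. So $\xi\in\M^\perp$ is given by an element $\eta\in so(10)$ orthogonal to
$su(4)$, and the central part of $\xi$ is a fixed non-zero multiple of
$x:=\eta_{9,10}$.

\section{The list of spinless reductions}

\begin{theorem}\label{main}
Let $\cO\neq\{0\}$ be a coadjoint orbit of $G_+$. If $\G$ has real rank one, then
$\cO_{red}$ is a point whenever it is non-empty. If the real rank is at least
two, then $\cO_{red}$ is a point if and only if $\G$ appears below and $\cO$
passes through one of the elements listed for it.
\begin{enumerate}
\item $sp(n,\bR)$ and $e_{7(-25)}$: the central elements of $\G_+$.
\item $sl(n,\bC)$, $sl(n,\bH)$ and $e_{6(-26)}\supset sl(3,\bC)$: the elements
$\ri F(0,\kappa)$. For $sl(4,\bH)$ and $sl(5,\bH)$ also $t\Theta_n$, $t>0$.
\item $so(m,n)$, $m\geq n+2$: $a=0$ and $P=s^2\1$, with $d=0$ if $n\geq3$ and $d$
arbitrary if $n=2$.
\item $su(m,n)$: the admissible elements $\xi(x,\kappa,\kappa',c)$.
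\item $so^*(2N)$, $N=2n+\epsilon$, $\epsilon\in\{0,1\}$:
\begin{enumerate}
\item $A\oplus\ri x\1_n\in u(N)$, where $A$ belongs to an admissible element
$\xi(x,\kappa,0,c)$ of $su(n+\epsilon,n)$;
\item for $n=3$, $\ri\,\diag((x+s)\1_3,(x-s)\1_3,0_\epsilon)$ with $s>0$, and
with $|x|\geq s$ if $\epsilon=1$.
\end{enumerate}
\item $sp(m,n)$:
\begin{enumerate}
\item the admissible $\xi(x,\kappa,\kappa',c)$ with
$0\leq x\leq\kappa+\kappa'$, and for $n=3$ also those with $\kappa=0$ and
$\kappa'\leq-2x<0$;
\item for $n=2$, $A$ as in an admissible $\xi(x,x,0,c)$ and
$d=\left(\begin{smallmatrix}-\ri x&\rj t\\ \rj t&-\ri x\end{smallmatrix}\right)$,
with $x,t>0$;
\item for $n=3$, $d=0$ and $A$ with non-zero moduli $(b,b,b,b',b',b')$, $b>b'$,
$m\geq6$, or with non-zero moduli $(b,b,b)$, $m\geq4$;
\item for $n=4,5$, $a=0$, $P=s^2\1$ and $d=t\Theta_n$;
\item for $(m,n)=(5,4)$, $A=t\Theta_5$ and $d=0$;
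\item for $m=n$, the above with $a$ and $d$ interchanged.
\end{enumerate}
\item $e_{6(-14)}$: the elements for which $\eta$ has eigenvalues
$\pm\ri(\lambda,\kappa,\kappa,0,0)$, where $0\leq\kappa\leq\lambda$,
$|x|\leq\lambda$ and $\kappa(\lambda-\kappa)(\lambda-|x|)=0$.
\end{enumerate}
In items 3 and 6(d), $s\neq0$ requires $m\geq2n$.
\end{theorem}

Thus spinless orbits exist only for restricted root systems of type $A$, $B$, $C$
and $BC$. In particular there are none for $e_{6(2)}$, the real form left open in
\cite{FP}. To state the main application, write the $BC_n$ Hamiltonian as
\[
\frac12\sum_kp_k^2
+\sum_{k<l}\Bigl(\frac{g^2}{\sinh^2(q^k-q^l)}+\frac{g^2}{\sinh^2(q^k+q^l)}\Bigr)
+\sum_k\Bigl(\frac{g_1^2}{\sinh^2q^k}+\frac{g_2^2}{\sinh^22q^k}\Bigr).
\]

\begin{proposition}\label{BC}
Let $m\geq n\geq2$. For $m\geq2n$ the spinless reductions for $SU(m,n)$ yield the
$BC_n$ model with arbitrary real $g,g_1,g_2$. For $m<2n$ they yield precisely the
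couplings that satisfy, for some choice of signs of $g$ and $g_2$, one of
\begin{align*}
g_1^2&=0,\\
g_1^2&=2g^2-\sqrt2\,gg_2&&(m>n),\\
g_1^2&=2(n-1)^2g^2+\sqrt2\,(n-1)gg_2&&(m=2n-1).
\end{align*}
\end{proposition}

\begin{proof}
In the normalization of \cite[Section 5]{FP}, the element (\ref{family}) gives
$2g=\kappa+\kappa'$, $\sqrt2g_2=x$ and $2g_1^2=P_{kk}=c(c-x)$. For $m\geq2n$ take
$\kappa=0$; then $c(c-x)$ is any non-negative number. For $m<2n$ the matrix $P$
is singular. Either $P=0$, which allows all $g$ and $g_2$ by taking $\kappa=0$,
or $\kappa\neq0$ and $c$ is $f_2$ or $f_1$. In these two cases $P$ has rank $1$
or $n-1$, and $P\geq0$ is equivalent to $P_{kk}\geq0$.
\end{proof}

The second relation is that of \cite{OP}. Every triple with $g_1\neq0$ that
violates it is a counterexample to the conjecture of \cite{FP}.

\begin{remark}\rm
If the potential of a spinless model is singular on every wall, the restriction
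to regular elements in \cite[Theorem 1]{FP} is unnecessary. Indeed, over the
point $e^{2q}$ the momentum constraint of \cite{FP} reads
$\xi=-(\tanh\ad_q)J_-$. It forces $\xi\in\M^\perp$, and $\xi_\alpha=0$ whenever
$\alpha(q)=0$. So the whole constraint surface lies over the regular set.
\end{remark}

\section{Rank one, split forms and type $A$}

\subsection{Rank one, split and complex algebras}

In rank one, Kostant's double transitivity theorem \cite{Kos} implies that $M$
has finitely many orbits in $\M^\perp$ with given $|\xi_\alpha|$ and
$|\xi_{2\alpha}|$. Since $|\xi|$ is constant on $\cO$, the space $\cO_{red}$ has
dimension at most one. It is a finite union of symplectic manifolds \cite{SL}, so
it is finite, and hence a point or empty.

If $\G$ is split, then $\M=0$ and $\cO$ itself must be a point. The centre of
$\G_+$ is non-zero only for $sp(n,\bR)$.

If $\G$ is complex of rank $l$, then $M$ is a maximal torus of $G_+$. For a
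spinless $\xi\neq0$ the roots with $\xi_\alpha\neq0$ form a Weyl invariant set
and so span $\A^*$. Thus $\M_\xi=0$ and $\dim\cO=2l$ by Lemma \ref{local}. Now
$\frac12\dim\cO$ is at least the number of positive roots that involve a certain
simple root. The paths in the Dynkin diagram starting at that node give $l$ such
roots, and the highest root is among them only for an end node in type $A$.
Hence $\cO$ is the orbit of some $\ri F(0,\kappa)\in su(l+1)$. This element is
spinless by Lemma \ref{local}(i).

\subsection{The algebras $sl(n,\bH)$ and $e_{6(-26)}$}\label{slH}

For $sl(n,\bH)$, $n\geq3$, we have $G_+=Sp(n)$ and $M=Sp(1)^n$. Let $\xi\neq0$ be
spinless. Its off-diagonal entries have equal norms, so after scaling and
conjugating we may assume $\xi_{1l}=1$ for $l>1$. Put $u_{kl}=\xi_{kl}$ for
$k,l>1$, and fix $k>1$. Lemma \ref{basic}(iii) with $f=|\xi_{1k}|^2$ gives
$y=\diag(y_1,\dots,y_n)\in\M$ such that $[E_{1k}-E_{k1}+y,\xi]=0$. For distinct
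$l,j\notin\{1,k\}$, the entries $(1,k)$, $(1,l)$, $(k,l)$ and $(l,j)$ of this
equation read
\[
y_k=y_1,\quad y_l=y_1+u_{kl},\quad[y_1,u_{kl}]=0,\quad
(y_1+u_{kl})u_{lj}=u_{lj}(y_1+u_{kj}).
\]
So $u_{kl}=u_{lk}$ is an imaginary unit quaternion. If $y_1\neq0$, then $u_{kl}$
and $u_{kj}$ are parallel to $y_1$, and comparing norms gives $u_{kl}=u_{kj}$. If
$y_1=0$, the half-turn about $u_{lj}$ exchanges $u_{kl}$ and $u_{kj}$.

Apply this alternative at each vertex of the triangle $\{k,l,j\}$. If two of its
three quaternions coincide, so does the third. If they are distinct, they have a
common scalar product $\gamma\neq1$ and $u_{kl}+u_{kj}=2\gamma u_{lj}$. Then
$2+2\gamma=4\gamma^2$, so $\gamma=-1/2$ and their sum is zero. Permutations
preserve $M\xi$, hence all triangles are of the same kind. In the first case
$\xi$ is conjugate to $\ri F(0,1)$. In the second, $u_{23},\dots,u_{2n}$ make
mutual angles $2\pi/3$. Then $n\leq5$, the relation $u_{kl}=-u_{2k}-u_{2l}$
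determines the other entries, and $\xi$ is conjugate to $\Theta_n$.

Conversely, $u_iu_j+u_ju_i=1$ for $i\neq j$ gives $\Theta_5^2=-4$. Its upper left
block shows that $\Theta_4$ has moduli $(2,2,2,0)$. The two orbits have
dimensions $30$ and $24$, and $\M_\xi=0$ in both cases, so Lemma \ref{local}(i)
applies. For a complex Hermitian matrix $H$ with eigenvalues $h_j$, put
\[
N(H)=\#\{(j,k)\,|\,j\leq k,\ h_j+h_k>0\}.
\]
On the tangent space to the $Sp(n)$-orbit at $\ri H$, the element $y=\ri\1$ has
weights $0$ and $\pm2$, and $\pm2$ has multiplicity $N(\pm H)$. For
$H=F(0,\kappa)$, $\kappa>0$, we have $\M_\xi=\bR y$ and $N(H)=n$. This is also
the multiplicity of $+2$ in $(\M/\M_\xi)^\bC$. So $V$ has no positive weight and
Lemma \ref{local}(ii) applies. The sign of $\kappa$ is reversed by conjugation
with $\rj\1$.

For $e_{6(-26)}$ we have $G_+=F_4$ and $M=Spin(8)$, acting on $\M^\perp$ by its
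three $8$-dimensional representations. It is transitive on pairs of unit vectors
in the first two, with isotropy group $G_2$, which is transitive on the unit
sphere of the imaginary octonions. Hence every $\xi$ is $M$-conjugate into the
centralizer $sl(3,\bC)$ of $SU(3)\subset G_2$. By Lemma \ref{basic}(ii) only
$\ri F(0,\kappa)$ can be spinless. For this element $M_\xi=SU(3)$. The
decomposition $f_4=(8,1)+(1,8)+(6,\bar3)+(\bar6,3)$ shows that its centralizer in
$f_4$ is $u(2)\oplus su(3)$. Thus $\dim\cO=40=2\dim M\xi$, and it is spinless.

\section{The algebras $so(m,n)$, $su(m,n)$ and $so^*(2N)$}

From now on $n\geq2$. We shall repeatedly conjugate $A$ alone by
$U(n,\bF)\subset U(m,\bF)$. This conjugates $a$ and $P$, and the result lies in
$Z$ provided that the diagonal of $a$ is unchanged.

\subsection{The algebras $so(m,n)$}\label{so}

Let $m\geq n+2$ and let $\xi$ be spinless. The matrices $a,P,d$ are $M$
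invariant, and $SO(n)\times SO(n)$ preserves $Z$. So $P=s^2\1$, while $a$ and $d$
are central in $so(n)$. If $n=2$, then $A$ has rank at most $4$ and its orbit
contains a matrix of the form (\ref{Ad}) with $a=0$. Hence $a=0$ for every $n$.

The converse rests on the following fact, valid for $\bF=\bR,\bH$:
\begin{equation}
\mbox{if $a=0$ and $P=s^2\1$, the same holds for all conjugates of $A$ of the
form (\ref{Ad}).}
\label{rigid}
\end{equation}
To see this for $s\neq0$, note that any such conjugate has rank $2n$ and
satisfies $A^3=-s^2A$. The rank condition gives $\rk v=n$. The lower right block
of the cubic equation is $v^\dagger av=0$, whence $a=0$, and the upper right
block then gives $P=s^2\1$. This proves item 3.

\subsection{The algebras $su(m,n)$}\label{su}

Let $\bF=\bC$ or $\bH$ and let $\xi$ be spinless. Simultaneous permutations of
the $n$ indices preserve $M\xi$. So we may assume $a_{kk}=\ri x$ for all $k$, and
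each of $P_{kk}$, $|a_{kl}|$, $|P_{kl}|$, $|d_{kl}|$ is independent of $k\neq l$.
Let $L\subset U(1,\bF)^n$ be the isotropy group of $\ri x\1$, and let $\fs_1$,
$\fs_2$ be the isotropy algebras of $(a,P)$ and of $d$ in $\mathrm{Lie}(L)$.
Conjugation of $A$ alone by $L$ can be undone by $M$. Therefore $L$ is the
product of the two isotropy groups, and
\begin{equation}
\fs_1+\fs_2=\mathrm{Lie}(L).
\label{sum}
\end{equation}

Now let $\bF=\bC$, so that $L=\bT^n$. Each $\fs_i$ either consists of the scalars
or is everything. By (\ref{sum}), either $d$ is scalar or both $a$ and $P$ are.
By Lemma \ref{basic}(i), applied to $U(n)\times U(m-n)\times U(n)$, and by
Section 4.1, we may assume $a=\ri F(x,\kappa)$ and $d=-\ri F(x,\kappa')$ with
$\kappa\kappa'=0$. If $\kappa=0$, then all conjugates of $P$ have the same
diagonal. So $P$ is a non-negative scalar, and it can be written as $c(c-x)$.

Let $\kappa\neq0$ and $m>n$. The isotropy group $U(1)\times U(n-1)$ of $a$
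preserves $Z$, whereas only scalars in $\bT^n$ fix $a$. So this group fixes $P$,
and $P$ is a function of $a$. Thus $-\ri A$ is equivalent to the sum of a zero
block and the blocks
$\left(\begin{smallmatrix}f_j&s_j\\s_j&0\end{smallmatrix}\right)$, with
$s_2=\dots=s_n$. (The second row and column are omitted if $s_j=0$.) Write
\[
f_j=\lambda_j^++\lambda_j^-,\qquad s_j^2=-\lambda_j^+\lambda_j^-,\qquad
\lambda_j^+\geq0\geq\lambda_j^- ,
\]
and interchange $\lambda_1^-$ with $\lambda_2^-$. The rank of $P$ can increase
only from $0$ to $1$, so we get a matrix of the same size and spectrum, with the
same $\sum f_j$. Conjugating by $U(n)$ to make the diagonal of $a$ constant, we
obtain a point of $Z$. The invariant $\sum f_j^2$ has changed by
$-2(\lambda_1^+-\lambda_2^+)(\lambda_1^--\lambda_2^-)$, which must vanish. Hence
all $\lambda_j^+$, or all $\lambda_j^-$, equal one number $c$. This says that
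$s_j^2=c(c-f_j)$, and that $F(x,\kappa)$ is semi-definite if $c=0$. For $m=n$ we
take $c=0$. In all cases $\xi$ is admissible.

Conversely, let $\xi$ be admissible, and put $H=-\ri A$, $F=-\ri a$. For $c\neq0$
the Schur complement of the lower right block of $c-H$ is $c-F-P/c$. So the
relation $P=c(c-F)$ is equivalent to $\rk(c-H)=m-n$, and it holds at every point
of $Z$. For $c=0$ it also holds on $Z$, because a semi-definite $H$ with zero
lower right block has $v=0$. The relation implies
\begin{equation}
\det(z-H)=z^{m-2n}(z-c)^n\det(z+c-F).
\label{spec}
\end{equation}
Thus the spectra of $a$ and $d$ are constant on $Z$. One of the two is scalar, so
the other has constant diagonal and, by Section 4.1, is unique up to $\bT^n$.
Since $P$ is determined by $a$, the element $\xi$ is spinless. This proves item 4.

\subsection{The algebras $so^*(2N)$}

Here $G_+=U(N)$ and $M=SU(2)^n\times U(1)^\epsilon$. Let $\xi=\ri H$ be spinless.
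By permutation symmetry the diagonal $2\times2$ blocks of $H$ all equal $x\1_2$.
The off-diagonal blocks $H_{kl}$ are all zero or all non-zero. For $\epsilon=1$
the same holds for the pieces $v_k\in\bC^2$ of the last column, and $H_{NN}=0$.

The group $L=U(2)^n\times U(1)^\epsilon$ preserves $Z=M\xi$. So the orthogonal
complement $\fh$ of $\M_\xi$ in the isotropy algebra of $\xi$ in
$\mathrm{Lie}(L)$ is an ideal isomorphic to $\mathrm{Lie}(L/M)=\bR^n$. The two
weights of $\fh$ on the $k$th copy of $\bC^2$ are the ends of a segment in
$\fh^*$, and the $n$ midpoints form a basis. Every permutation of the blocks
fixes $\xi$ after composition with an element of $M$. Hence all segments are
degenerate or none is.

The matrix $H$ commutes with $\fh$. If the $H_{kl}$ are non-zero, any two
segments share an end. If the $v_k$ are non-zero, all segments end at the weight
of the last coordinate. In either case the segments are non-degenerate and form a
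star or, when $n=3$ and $v=0$, a triangle.

For a star, and trivially if all $H_{kl}$ and $v_k$ vanish, a choice of bases
gives $H=H'\oplus x\1_n$. Then $\xi$ commutes with
$y=\ri\,\diag(\1_{n+\epsilon},-\1_n)\in\M$. After complex conjugation of the
second factor, the centralizers of $y$ form the pair belonging to
$su(n+\epsilon,n)$. By Lemma \ref{basic}(ii) and item 4, $\xi$ is as in 5(a).

Conversely, take $\xi$ as in 5(a). If $\epsilon=1$ and $v=0$, then $H$ is
semi-definite, so $v=0$ on all of $Z$ and we are reduced to $\epsilon=0$. If
$\epsilon=0$ and $\kappa=0$, then $\xi$ is central. In the remaining cases
$\M_\xi=\bR y$. The matrix $H'$ has two eigenvalues, one of them simple (see
(\ref{spec}) for $\epsilon=1$), and $x$ lies strictly between them. So one of the
weights $\pm2$ of $y$ has multiplicity $n$ in $T$, the same as in
$(\M/\M_\xi)^\bC$. By Lemma \ref{local}(ii), $\xi$ is spinless.

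For a triangle, the restriction of $H$ to $\bC^6$ is $M$-conjugate to $x+sR$,
where $s>0$ and $R$ exchanges the second basis vector of each block with the
first of the cyclically next one. If $\epsilon=0$, then $\M_\xi=0$ and
$\dim\cO=18=2\dim M$, so $\xi$ is spinless. If $\epsilon=1$, then $M_\xi$ is the
last circle. It has weights of both signs on $V$ exactly when $H$ is indefinite.
Lemma \ref{local}(ii) now gives 5(b).

\section{The algebras $sp(m,n)$}

Put $r=\rk P$ and $m_0=n+r$. We may assume that $\xi$ lies in $sp(m_0,n)$, and we
denote its slice and isotropy algebra there by $V_0$ and $\M_\xi^0$. If
$k=m-m_0>0$, the isotropy group acquires a factor $Sp(k)$, and (\ref{slice})
gives
\[
V=V_0\oplus(U\otimes\bC^{2k}),\qquad E\simeq\bC^{2r}\oplus U .
\]
Here $E$ is the sum of the eigenspaces of $A$ in $\bC^{2m_0}$ with eigenvalue in
$\ri\bR_{>0}$, so that $\dim U=\rk A-2r$. The $Sp(k)$ invariants on
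$U\otimes\bC^{2k}$ are generated by the skew products, indexed by $\Lambda^2U^*$.
Lemma \ref{local} therefore gives the following rule.

\medskip\noindent
$(*)$ {\em If $\xi$ is spinless for $sp(m,n)$, it is spinless for $sp(m_0,n)$.
The converse holds if $\dim U\leq1$, or if some $y\in\M_\xi^0$ has only positive
or only negative weights on $V_0\oplus U$. It fails if $m>m_0$, $\dim U\geq2$ and
$\M_\xi^0=0$.}

\subsection{Complex elements}\label{cx}

Let $\xi=\xi(x,\kappa,\kappa',c)$ be admissible, with $\kappa+\kappa'\neq0$.
Conjugation by $\rj\1$ reverses its sign, so we may assume $x\geq0$. For $n=2$
the group $M$ also changes the signs of $\kappa$ and $\kappa'$ at fixed $x$.

Suppose first that $c\neq0$ and $(x,\kappa)\neq(0,0)$. Then $\M_\xi^0$ is spanned
by $y=\ri\1$. By item 4, $y$ has no zero weight on $V_0$. The weights $\pm2$ have
multiplicities
\begin{equation}
\nu_\pm=N(\pm H)+N(\mp F(x,\kappa'))-n-\tfrac12r(r+1),\qquad H=-\ri A .
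\label{nu}
\end{equation}
By (\ref{spec}), $H$ has the $n$-fold eigenvalue $c$ and $r$ eigenvalues $f_j-c$
of the opposite sign. Hence $\dim U=n-r$, and the weights on $U$ have the sign of
$c$.

If $\kappa=0$ and $x>0$, we may choose $c\geq x$, as $c$ and $x-c$ give the same
$P$. Then $r$ is $0$ or $n$, and (\ref{nu}) gives $\nu_+>0$ and
$\nu_-=N(F(x,\kappa'))-n$. So $\xi$ is spinless exactly when $N(F(x,\kappa'))=n$.
This holds if $\kappa'\geq x$. If $\kappa'<x$, the $(n-1)$-fold eigenvalue is
positive and already contributes $n(n-1)/2$. Equality then holds only for $n=2$,
$\kappa'\leq-x$, which is the previous case up to $M$, and for $n=3$,
$\kappa'\leq-2x$.

If $\kappa\neq0$, let $n_+\geq1$ be the number of positive $f_j$. Counting pairs
gives
\[
\nu_+=n(n_+-1)\quad(c<0),\qquad
\nu_+=n(n_+-1)-\binom{n-r}2\quad(c>0).
\]
For $c>0$ we have $n-r\leq n_+$. So $\nu_+=0$ exactly when $n_+=1$, and then
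$c<0$ or $\dim U\leq1$. By $(*)$, $n_+=1$ implies that $\xi$ is spinless. For
$x>0$ this condition is also necessary, since $\nu_-\geq n(n+1)/2-n>0$. Up to the
sign changes above, $n_+=1$ means $\kappa\geq x$.

Suppose next that $c=0$ and $x>0$. If $\kappa=0$, we replace $c$ by $x$. If
$\kappa\neq0$, then $m_0=n$, and interchanging $a$ and $d$ leads back to the case
$\kappa=0$. For $m>n$, semi-definiteness leaves only $\kappa=x$ among the values
found there, and then $\dim U=1$.

Finally, if $x=\kappa=0$, then $\xi$ is spinless by (\ref{rigid}) and Section
\ref{slH}. The same holds if $x=c=0$ and $\kappa\neq0$, because then $m=n$ and we
may interchange $a$ and $d$. Altogether, the spinless elements of the form
considered are those of 6(a) and their images under 6(f).

\subsection{Non-zero diagonal}

Let $\xi$ be spinless with $a_{kk}=\ri x$, $x>0$. In (\ref{sum}) we have
$\mathrm{Lie}(L)=\ft=(\ri\bR)^n$, and the $\fs_i$ are permutation invariant. The
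weights of $\ft$ on an off-diagonal entry are $y_k\pm y_l$. So each $\fs_i$ is
$0$, $\bR\ri\1$ or $\ft$, or else $n=2$ and it is $\ft'=\bR\,\diag(\ri,-\ri)$.

Consider the problem of changing the diagonal of $A$ or $-d$ to
$\ri(x',x',x,\dots,x)$, within its orbit and keeping the form (\ref{Ad}). This
cannot be done for both with the same $x'\neq x$ near $x$, since $|a_{11}|$ is
constant on $Z$. If $\fs_i=\ft$, it can be done for $x'<x$ by conjugating with
$Sp(2)$. If $\fs_i=0$, it can be done for all $x'$ near $x$, because the momentum
map is a submersion where the isotropy algebra vanishes (for $A$, work in
$sp(m_0)$). The same holds if $\fs_i=\ft'$. Indeed, conjugation by
$\diag(1,\rj)$ then makes the matrix complex and traceless, and the submersion
argument applies to its unitary orbit.

So one $\fs_i$ equals $\bR\ri\1$. By (\ref{sum}), the other is $\ft$ or $\ft'$.
If it is $\ft$, then $\xi$ is complex up to $M$. By Lemma \ref{basic}(ii) it is
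admissible, with $\kappa+\kappa'\neq0$, and Section \ref{cx} applies.

Let $n=2$ and let the other algebra be $\ft'$. Then $\M_\xi^0=0$. The complex one
of $a$ and $-d$ may be taken to be $\ri F(x,\kappa)$ with $\kappa\geq0$. In
$so(5)\simeq sp(2)$ it has eigenvalues $\pm\ri(x,\kappa)$. By interlacing for
$so(4)\subset so(5)$, its orbit contains matrices with diagonal $\ri(x',x')$ for
all $x'$ between $x$ and $\kappa$. Hence $\kappa=x$, and this orbit has dimension
$6$. A matrix with diagonal $\pm\ri x\1$ that commutes with $\ft'$ has scalar
square, so its orbit has dimension $6$ too. By Lemma \ref{local}(i), $\xi$ is
spinless for $sp(m_0,2)$ exactly when the $Sp(m_0)$-orbit of $A$ has dimension
\begin{equation}
6,\ 12,\ 26\quad\mbox{for}\quad r=0,\ 1,\ 2 .
\label{dims}
\end{equation}
For $r=1$ this requires moduli $(b,b,b)$, and for $r=2$ it requires non-zero
moduli $(b,b,b,b')$ with $b\neq b'$.

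Suppose that $\fs_1=\bR\ri\1$. Then $d$ is as in 6(b). Every $U(m)$-conjugate of
$A$ of the form (\ref{Ad}) with the same diagonal gives a point of $Z$. So
$(A,-\ri x\1)$ is spinless for $su(m,2)$, and $A$ is as in 6(b). Conversely, such
an $A$ has moduli $(2x,0)$ for $c=0$, moduli $(2x,2x,2x)$ for $c=2x$, and
otherwise moduli $(|c|,|c|,|c|,|2x-c|)$ with $c<0$ or $c>2x$. So (\ref{dims})
holds and $\dim U\leq1$, which shows that $\xi$ is spinless.

Suppose that $\fs_1=\ft'$. Then $A$ is conjugate to $\ri H$ with $H$ complex
Hermitian and traceless. For $r=1$ this excludes moduli $(b,b,b)$. For $r=2$ the
matrix $H$ has signature $(2,2)$, which excludes $(b,b,b,b')$. So $r=0$ and
$\dim U=2$. By $(*)$ we have $m=2$, and $\xi$ comes from 6(b) by the interchange
6(f).

\subsection{Zero diagonal}

Let $\xi$ be spinless with $x=0$. Conjugating $A$ or $d$ alone shows that $a$ and
$d$ are spinless for $sl(n,\bH)$. Now $\mathrm{Lie}(L)=sp(1)^n$. If $(a,P)$ and
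$d$ both had non-zero off-diagonal entries, both $\fs_i$ would have dimension at
most $3$. Then (\ref{sum}) would force $n=2$, with $\fs_1$ and $\fs_2$
complementary graphs of rotations of $\bR^3$. But two such graphs always
intersect non-trivially. Hence $d\neq0$ implies $a=0$ and $P=s^2\1$. If $a=d=0$,
then $P$ is scalar as well, since all its conjugates have the same diagonal. By
(\ref{rigid}) these elements are spinless, and they appear in 6(a) and 6(d).

It remains to treat $d=0$, $a\neq0$. Let $K_a$ and $M_a$ be the isotropy groups
of $a$ in $Sp(n)$ and $Sp(1)^n$. Since $K_a$ preserves $Z$,
\begin{equation}
K_a\cdot P\subset M_a\cdot P .
\label{KP}
\end{equation}
We go through the possibilities for $a$ found in Section \ref{slH}.

\medskip
{\em The case $n=2$.} We may take $a$ real. By (\ref{KP}), $[a,P]_{11}=0$, which
says that $P_{12}$ is imaginary. The diagonal $Sp(1)$ fixes $a$ and makes $P$
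complex. So Lemma \ref{basic}(ii) and Section \ref{cx} apply.

\medskip
{\em The case $a=\ri F(0,\kappa)$, $\kappa>0$, $n\geq3$.} Here
$K_a=U(1)\times U(n-1)$ and $M_a=U(1)$. Write $P=P_1+\rj P_2$, with $P_1$ complex
Hermitian and $P_2$ complex antisymmetric. By (\ref{KP}), $K_a$ fixes $P_1$ and
the line $\bC P_2$. If $P_2=0$, Section \ref{cx} applies again. Otherwise $n=3$,
and $P_2$ is supported on the two-dimensional eigenspace $\Pi$ of $F(0,\kappa)$.
Then $\M_\xi^0=0$, and $A$ splits into two blocks.

The block built on $\Pi^\perp$ has moduli $\mu_1>\mu_2\geq0$, where
$\mu_1-\mu_2=2\kappa$ and $\mu_1\mu_2$ is the value of $P$ on $\Pi^\perp$. On
$\Pi$ the matrix $a$ anticommutes with $\rj P_2$. So in a suitable basis the
second block is real, with
$a=\left(\begin{smallmatrix}0&\beta\\-\beta&0\end{smallmatrix}\right)$,
$\beta=\kappa$, and $P=\diag(\pi_1,\pi_2)$, $\pi_1\neq\pi_2$. Such a block has
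moduli $(\lambda_1,\lambda_1,\lambda_2,\lambda_2)$, where
$\lambda_1>\lambda_2\geq0$ and
\begin{equation}
\lambda_1^2+\lambda_2^2=\beta^2+\pi_1+\pi_2,\qquad
\lambda_1^2\lambda_2^2=\pi_1\pi_2 .
\label{block}
\end{equation}
If $\mu_2=0$ or $\lambda_2=0$, then $r$ drops by one and one zero modulus is
omitted. By Lemma \ref{local}(i), the isotropy group of $A$ in $Sp(3+r)$ must
have dimension $18$, $17$, $12$ for $r=3,2,1$. The dimensions that can occur are
$\{10,14,18\}$, $\{9,13\}$ and $\{8,12\}$, respectively. So the condition is
$(\lambda_1,\lambda_2)=(\mu_1,\mu_2)$, and then $\dim U\leq1$. Every pair
$\mu_1>\mu_2\geq0$ occurs: with $\beta=(\mu_1-\mu_2)/2$ and $\lambda_i=\mu_i$,
(\ref{block}) has a solution $\pi_1>\pi_2\geq0$. This gives 6(c).

\medskip
{\em The case $a=t\Theta_n$, $n=4,5$.} The group $M_a$ is finite, so $K_a$ fixes
$P$. Thus $P$ is a scalar $\pi$ on the image of $a$ and another scalar on its
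kernel. By the implicit function theorem, every matrix near $a$ is conjugate to
one with zero diagonal. Now $A$ contains a real block as in (\ref{block}), with
$\beta=2t$ and $\pi_1=\pi_2=\pi$. We can decrease $\beta$ slightly while keeping
$\lambda_1$ and $\lambda_2$. This leaves $\rk P$ unchanged if $\pi>0$, and raises
it by one if $\pi=0$. As $|a|$ is constant on $Z$, we must have $\pi=0$ and
$m=m_0$. Either $m=n$, which is 6(d) after the interchange 6(f), or
$(m,n)=(5,4)$. In the latter case $M=Sp(1)^5$, and $(A,0)$ is spinless exactly
when $A$ is spinless for $sl(5,\bH)$. This gives 6(e) and completes item 6.

\section{The remaining exceptional algebras}

\subsection{The algebra $e_{7(-25)}$ and the root system $F_4$}

For $e_{7(-25)}$ we have $\G_+=e_6\oplus\bR$ and $\M=so(8)\subset e_6$, with
$27=1+1+1+8_v+8_s+8_c$. The fundamental modules of $e_6$ are $27$,
$\Lambda^227$, their duals, $\Lambda^327$ and $78$. Each contains at least two
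independent $\M$-fixed vectors. In $\Lambda^327$ these come from the three
trivial summands and from $8_v\otimes8_s\otimes8_c$, and in $78$ from the
centralizer of $so(8)$. By Lemma \ref{vectors}, the $e_6$ component of a spinless
element vanishes. Central elements are clearly spinless.

The algebras $e_{6(2)}$, $e_{7(-5)}$ and $e_{8(-24)}$ have root system $F_4$,
with short roots of multiplicity $\nu=2,4,8$. The root spaces of each of the
three subsystems $B_4$ generate a subalgebra $so(4+\nu,4)$. Let $\xi\neq0$ be
spinless. By Lemma \ref{basic}(i) and item 3, its long root components vanish,
and in each of these subalgebras $P=s^2\1$ with $s\neq0$. This excludes $\nu=2$.
For $\nu=4$ the matrix $v$ is invertible, so $\M_\xi$ centralizes the three
subalgebras and is zero. Then $\dim\cO=2\dim M=18$, but the orbits in
$so(12)\oplus su(2)$ have dimension $0$, $2$ or at least $20$. For $\nu=8$ a
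subsystem $C_3$ generates $e_{7(-25)}$, whose spinless elements have no short
root components. This contradicts Lemma \ref{basic}(i).

\subsection{The algebra $e_{6(-14)}$}

The roots $\pm e_1\pm e_2$, $\pm2e_k$ generate a subalgebra $so(8,2)$, whose
$so(8)$ is, by triality, the orthogonal algebra of $\bC^4$. Let $\xi$ be
spinless, and write
\[
\eta=\eta_0+v_1\wedge e_9+v_2\wedge e_{10}+x\,e_9\wedge e_{10},\qquad
\eta_0\in so(8),\quad v_1,v_2\in\bC^4 .
\]
By Lemma \ref{basic}(i) and item 3, $\eta_0$ has eigenvalues
$\pm\ri(\kappa,\kappa,0,0)$, a class fixed by triality, and it is unique up to
$SU(4)$. So we may take $\eta_0=\kappa I$, $\kappa\geq0$, where
$I(z_1,z_2,z_3,z_4)=(-\bar z_2,\bar z_1,0,0)$. Split $v_a=v_a'+v_a''$ according
to $\bC^4=\bC^2\oplus\bC^2$. We first show that $\cO$ contains a point
\begin{equation}
\eta=\kappa I+w\wedge e_9+x\,e_9\wedge e_{10},\qquad w'=0 .
\label{std}
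\end{equation}
Its eigenvalues are $\pm\ri(\lambda,\kappa,\kappa,0,0)$ with
$\lambda^2=x^2+|w|^2$.

If $\kappa=0$, then $SO(8)$ preserves $Z$. The invariant
$\langle v_1,\ri v_2\rangle$ is constant on the $SO(8)$-orbit only if
$v_1\wedge v_2=0$, and this gives (\ref{std}).

Let $\kappa>0$. The isotropy group $U(2)\times SO(4)$ of $I$ must move $\eta$
within an orbit of $SU(2)\times SU(2)\times SO(2)\subset M$. Decompose the
bivectors of each $\bC^2$ into $su(2)$ and its commutant. The components of
$v_1'\wedge v_2'$ and $v_1''\wedge v_2''$ in the commutants are invariant under
the smaller group, and hence fixed by the larger one. The first is therefore a
multiple of $I$ and the second is zero. So $v_1',v_2'$ lie in an $I$-invariant
plane $\Pi$, and $v_1''\wedge v_2''=0$. If $v'=0$, we have (\ref{std}). If $v'$
and $v''$ are both non-zero, then $\M_\xi=0$ and we need $\dim\cO=32$. But $\eta$
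has rank at most $6$, and the non-zero orbits of such elements have dimension
$16$, $26$, $28$, $30$, $34$ or $36$.

Suppose that $v''=0$. Then $\eta$ has eigenvalues $\pm\ri(\mu_1,\mu_2,\kappa,0,0)$,
where $\mu_1\geq\mu_2\geq0$ belong to its restriction to $\Pi\oplus\bR^2$. The
splitting $so(4)=su(2)\oplus su(2)$ gives $\kappa+|x|\leq\mu_1+\mu_2$ and
$|\kappa-|x||\leq\mu_1-\mu_2$. So $\mu_1\geq\kappa$, and the ordered eigenvalues
$\lambda_1\geq\lambda_2\geq\lambda_3$ satisfy
$|x|\leq\lambda_1-\lambda_2+\lambda_3$. Label the irreducible $\G_+$-modules by
their $so(10)$ highest weight and by the value of $x$ that corresponds to their
central character. Then the weight of $\cO$ is a non-negative combination of
\[
(\omega_1,\pm1),\qquad(\omega_2,0),\qquad(\omega_3,\pm1),
\]
in which $(\omega_2,0)$ has coefficient $\lambda_2-\lambda_3$. Let $J$ be the
complex structure of $\bC^4$, viewed as a bivector, and put
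$e_\pm=e_9\pm\ri e_{10}$. These modules contain the $\M$-fixed vectors $e_\pm$,
then both $J$ and $e_9\wedge e_{10}$, and $J\wedge e_\pm$, respectively. Lemma
\ref{vectors} gives $\lambda_2=\lambda_3$, that is, $\mu_2=\kappa$. So $\cO$
contains a point (\ref{std}) with $\lambda=\mu_1\geq\kappa$.

It remains to test (\ref{std}). If $w=0$, the last paragraph shows that
$\lambda=|x|\geq\kappa$ is necessary. It is also sufficient: $|x|$ is then the
operator norm of $\eta$, so $v_1=v_2=0$ on $Z$, and item 3 for $so(8,2)$ applies.
If $w\neq0$ and $\kappa=0$, then $\dim\cO=16=2\dim M\xi$, and $\xi$ is spinless.
If $w\neq0$ and $\kappa>0$, then $M_\xi=SU(2)$ and $\dim M\xi=13$. For
$\lambda\neq\kappa$ we have $\dim\cO=34$, so $\dim V=4$. This exceeds
$\dim SL(2,\bC)$, and hence $V$ has a non-constant invariant. For
$\lambda=\kappa$ we have $\dim\cO=30$, so $\dim V=2$. The central element of
$SU(2)$ fixes a $5$-dimensional subspace both in $T$ and in $(\M/\M_\xi)^\bC$.
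Thus $V$ is the defining representation, which has only constant invariants. This
gives item 7.

All real simple Lie algebras have now been considered, and Theorem \ref{main} is
proved. {\em Q.E.D.}

\subsection{Frozen spins}

A model (\ref{H}) can also appear as an invariant subsystem of a spin model. By
\cite[Section 4.2]{FP}, the spin can be frozen at $\mu\in\M^\perp$ if some
function $y(q)\in\M$ satisfies
\begin{equation}
\Bigl[\,y(q)-\sum_{\alpha\in\cR_+}\frac{\mu_\alpha}{\sinh^2\alpha(q)},\
\mu\Bigr]=0\qquad\forall q\in\check\A .
\label{freeze}
\end{equation}
This is the condition of \cite{OP} for a Lax pair. It cannot produce the
exceptional models either. For complex Lie algebras, a closely related
obstruction is given in \cite{FW}.

\begin{proposition}\label{frozen}
If $\cR$ is of type $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$, then (\ref{freeze}) has
no solution with $\mu_\alpha\neq0$ for all $\alpha$.
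\end{proposition}

\begin{proof}
Choose long roots $\alpha,\beta$ whose sum is a root. The functions
$\sinh^{-2}\gamma(q)$, $\gamma\in\cR_+$, are linearly independent. So
(\ref{freeze}) gives $y\in\M$ with $[\mu_\alpha+y,\mu]=0$. The $(\alpha+\beta)$
component of this equation is
\[
[\mu_\alpha,\mu_\beta]+[y,\mu_{\alpha+\beta}]=0,
\]
and the first term is non-zero by $sl_2$ theory. If the long roots have
multiplicity one, the second term vanishes, a contradiction. Otherwise $\G$ is
complex and $\M$ is a Cartan subalgebra of $\G_+$. The components $\gamma=\alpha$
and $\gamma\perp\alpha$ of the equation then give $\gamma(y)=0$. Outside type $A$
these roots span, so $y=0$, again a contradiction.
\end{proof}

\section{Discussion}

We have determined all values of the momentum map for which the reduction of
\cite{FP} has no spin. The mechanism of \cite{KKS} accounts for only part of
them. The relation $P=c(c-F)$ frees the third coupling constant of the $BC_n$
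model, the sign condition of Lemma \ref{local}(ii) carries spinless orbits into
larger groups, and there are sporadic Lagrangian orbits such as that of
$Sp(1)^5$ in $Sp(5)/U(5)$. The projection method and the Lax pairs of \cite{FP}
apply to all these cases. For $SU(2n,n)$ the Lax matrices have size $3n$. What is
new there is the origin of the model in the geodesics of the symmetric space, not
the existence of a Lax pair \cite{IM}.

Theorem \ref{main} depends only on the pair $(\G_+,\M)$, so it holds equally for
the symmetric spaces of zero and positive curvature. At the quantum level, Lemma
\ref{vectors} shows that if $\lambda$ is the integral weight of a spinless orbit,
then every module of highest weight $k\lambda$ has at most one $M$-fixed vector
up to scale. We have not classified the individual modules with this property.
The analogue of Theorem \ref{main} for the two-sided reductions of \cite{FP2} and
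the list of all solutions of (\ref{freeze}) are not treated here either.

\end{document}
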